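# The critical Abelian sandpile has a unique measure of maximal entropy, and it is Bernoulli

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmidt and Verbitskiy (2009) proved that the dissipative sandpile on $\mathbb Z^d$ has a unique measure of maximal entropy and that this measure is Bernoulli. They left the critical model open. We prove both statements for the critical model for all $d\ge2$, and more generally on every amenable Cayley graph whose group is not virtually cyclic. The main tool is a new burning bijection that is both local and equivariant, even when the wired spanning forest has infinitely many trees. We also answer a second question of Schmidt and Verbitskiy: their map from the sandpile to the harmonic model is not almost one-to-one.

## 1. Introduction

Let $G=(V,E)$ be an infinite, connected, locally finite simple graph, and let $\mathbb N=\{0,1,\dots\}$. Write $\deg_A(v)$ for the number of neighbours of $v$ in $A$.

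A function $\eta:D\to\mathbb N$, where $D\subseteq V$, is *stable* if $\eta(v)<\deg(v)$ for all $v\in D$. Let $\mathcal R_D$ be the set of stable $\eta$ such that

$$\text{every finite nonempty }A\subseteq D\text{ contains a vertex }v\text{ with }\eta(v)\ge\deg_A(v).$$

For finite $\Lambda$, the set $\mathcal R_\Lambda$ consists of the recurrent states of the Abelian sandpile with sink $V\setminus\Lambda$. The stationary law $\nu_\Lambda$ is uniform on $\mathcal R_\Lambda$ [D, MD]. On a Cayley graph, $\mathcal R=\mathcal R_V$ is a subshift, called the *critical sandpile model*.

Let WSF denote the wired uniform spanning forest. If all its trees are almost surely one-ended, then $\nu_\Lambda$ converges weakly, as $\Lambda\uparrow V$, to a measure $\nu$ on $\mathcal R$. This was proved for $\mathbb Z^d$ in [AJ, JR], for further classes of graphs in [J], and in general in [JW].

### What was known

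Schmidt and Verbitskiy [SV, §1] left two problems about $\mathcal R$ on $\mathbb Z^d$, $d\ge2$, unresolved.

1. Is the measure of maximal entropy unique? For the dissipative model they proved that it is unique and Bernoulli.
2. Is their entropy-preserving map from $\mathcal R$ to the harmonic model almost one-to-one?

To my knowledge, both have remained open in every dimension $d\ge2$. The closest results are the following.

- For spanning forests, Sheffield [Sh] proved uniqueness of the measure of maximal entropy. On amenable Cayley graphs the WSF is Bernoulli [LT] and is a finitary factor of an i.i.d. process [T].
- When the WSF is a single one-ended tree, as for $2\le d\le4$, the classical burning bijection gives a local equivariant map from the WSF to $\nu$ [AJ, J]. In that case the factor statements below already follow from known results.
- When the WSF is disconnected, as for $d\ge5$, the construction in [AJ, J] also needs a random ordering of the infinite trees, which is not local information. The bijections of Gamlin and Járai [GJ] are local, but they are anchored at a fixed location and are not equivariant.
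- On the ladder $\mathbb Z\times\mathbb Z/2$, the sandpile has two ergodic measures of maximal entropy [JL].

### New results

A map is *finitary* if, off a null set, each output coordinate is determined by the input on a finite, input-dependent set.

**Theorem 1.** *Let $G$ be a Cayley graph of a finitely generated amenable group $\Gamma$ that is not virtually cyclic, for example $\mathbb Z^d$ with $d\ge2$. Then:*

*(a) $\nu$ is the unique $\Gamma$-invariant measure of maximal entropy on $\mathcal R$;*

*(b) $\nu$ is a finitary factor of an i.i.d. process, and the action of $\Gamma$ on $(\mathcal R,\nu)$ is isomorphic to a Bernoulli shift.*

The ladder shows that virtually cyclic groups cannot all be admitted. On $\mathbb Z^d$, the sandpile, the WSF and the harmonic model have the same entropy (see [SV, §1]), and the last two are Bernoulli [LT, RS]. By Theorem 1 and the isomorphism theorem [OW], all three are isomorphic for every $d\ge2$.

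Theorem 1 rests on a coding theorem that does not need amenability.

**Theorem 2.** *Suppose that all trees of the WSF of $G$ are almost surely one-ended. There is an explicit finitary map $\Psi$, commuting with all automorphisms of $G$, that sends the WSF together with independent i.i.d. vertex labels to a configuration with law $\nu$.*

*In particular, $\nu$ is a factor of an i.i.d. process on every Cayley graph whose group is not virtually cyclic.*

The maps $\xi_g$, $g\in I$, of Schmidt and Verbitskiy are recalled in Section 6. Let $\xi=(\xi_g)_{g\in I}$ be the map that records all of them.

**Theorem 3.** *On $\mathbb Z^d$, $d\ge2$, there is a measurable function $W:\mathcal R\to\mathbb R/\mathbb Z$ that, under $\nu$, is uniformly distributed and independent of $\xi$. Hence $\xi$ is not injective on any set of full $\nu$-measure.*

### The idea

In treating regular trees, Járai [J, §8, Lemma 12] isolated a symmetry of the Majumdar–Dhar bijection. The number of arrow configurations in a region that produce given heights is $0$ or $1$, and this number does not depend on the times at which the fire reaches the region.

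We apply a general form of this symmetry to a decreasing sequence of subforests. At each stage the arrival times change, but the symmetry lets us keep every height already assigned. Each height is fixed after finitely many local steps, and infinite trees never have to be compared. Locality then transfers concentration of measure from spanning trees to sandpiles, and concentration gives uniqueness. The principle that finitary codings preserve exponential concentration goes back to [MS, BS].

### Results used without proof

For finite $\Lambda$, let $G_\Lambda$ be the multigraph obtained by identifying $V\setminus\Lambda$ to one vertex and deleting loops.

**(Q1)** The uniform spanning tree of $G_\Lambda$ converges weakly to the WSF along every exhaustion. On a Cayley graph whose group is not virtually cyclic, all trees of the WSF are almost surely one-ended [BLPS].

**(Q2)** The WSF is a factor of an i.i.d. process on every transient graph ([BLPS]; see [T, §1]). It is a finitary factor on every amenable Cayley graph [T, Theorem 2].

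**(Q3)** Let $T$ be the uniform spanning tree of a finite connected multigraph with $n$ vertices. If $F$ is a $1$-Lipschitz function of the edge indicators, for the Hamming metric, then $\mathbb P(F(T)\le\mathbb EF(T)-a)\le e^{-a^2/(8n)}$ for all $a>0$ [PP].

**(Q4)** Let $Y$ be a subshift over a countable amenable group, and let $(\Lambda_j)$ be a Følner sequence. Then
$$h_{\rm top}(Y)=\lim_j\frac{\log\big|Y|_{\Lambda_j}\big|}{|\Lambda_j|},\qquad h(\mu)=\lim_j\frac{H(\mu|_{\Lambda_j})}{|\Lambda_j|}$$
for every invariant measure $\mu$. The supremum of $h(\mu)$ equals $h_{\rm top}(Y)$ and is attained [KL].

**(Q5)** An essentially free factor of a Bernoulli action of a countably infinite amenable group is Bernoulli [OW].

Section 6 quotes three further facts about the harmonic model.

## 2. Burning with arbitrary ignition times

Fix, for each vertex $v$, a total order $\prec_v$ on its neighbours. Given $\tau:V\to\mathbb N\cup\{\infty\}$, list the neighbours of $v$ by increasing $\tau$, breaking ties by $\prec_v$. For $w\sim v$, let $L_\tau(v,w)$ be the number of neighbours of $v$ listed after $w$.

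The map $w\mapsto L_\tau(v,w)$ is a bijection onto $\{0,\dots,\deg(v)-1\}$. For $t\in\mathbb N$, the neighbours with $\tau\ge t$ form a final segment of the list, so

$$\tau(w)<t\iff L_\tau(v,w)\ge\#\{z\sim v:\tau(z)\ge t\}.\tag{1}$$

Let $D\subseteq V$ be finite or infinite, let $\eta$ be stable on $D$, and let $b:V\setminus D\to\mathbb N$. The *burning time* of $(\eta,b)$ is the unique function $\tau:V\to\mathbb N\cup\{\infty\}$ that equals $b$ off $D$ and satisfies

$$\tau(v)\le t\iff\eta(v)\ge\#\{z\sim v:\tau(z)\ge t\}\qquad(v\in D,\ t\in\mathbb N).\tag{2}$$

It is well defined because these conditions determine $\{\tau\le t\}$ from $\{\tau\le t-1\}$, starting from $\{\tau\le-1\}=\emptyset$, and by induction the resulting sets increase with $t$.

For finite $D$, let $\mathcal F_D$ be the set of maps $p:D\to V$ such that $p(v)\sim v$ for all $v$ and every orbit leaves $D$. We call these maps *forests*. They are the spanning trees of $G_D$, oriented towards the sink.

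Given $p\in\mathcal F_D$ and $b$, define the *time function* $\tau_p$ by $\tau_p=b$ off $D$ and $\tau_p(v)=\tau_p(p(v))+1$ on $D$. Put

$$\Phi_b(p)(v)=L_{\tau_p}(v,p(v))\qquad(v\in D).$$

For $b=0$, the next lemma is the bijection of [MD]. For general $b$, it is the form of Járai's symmetry that we need.

**Lemma 4.** *For every finite $D$ and every $b:V\setminus D\to\mathbb N$, the map $\Phi_b$ is a bijection from $\mathcal F_D$ onto $\mathcal R_D$. Moreover, $\tau_p$ is the burning time of $(\Phi_b(p),b)$.*

*Proof.* Let $\eta=\Phi_b(p)$. For $v\in D$ we have $\tau_p(v)\le t$ if and only if $\tau_p(p(v))<t$. By (1), $\tau_p$ therefore satisfies (2) and is the burning time. So $\eta$ determines $\tau_p$. It then determines $p(v)$ as the neighbour $w$ with $L_{\tau_p}(v,w)=\eta(v)$. This proves injectivity.

Let $A\subseteq D$ be nonempty, and let $v$ minimise $\tau_p$ on $A$. Every neighbour of $v$ in $A$ is listed after $p(v)$, so $\eta(v)\ge\deg_A(v)$. Thus $\eta\in\mathcal R_D$.

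Conversely, let $\eta\in\mathcal R_D$, let $\tau$ be the burning time of $(\eta,b)$, and put $A=\{\tau=\infty\}\subseteq D$. Taking $t$ large in (2) gives $\eta(v)<\deg_A(v)$ for all $v\in A$. Hence $A$ is empty.

Define $p(v)$ by $L_\tau(v,p(v))=\eta(v)$. Comparing (1) and (2) gives $\tau(v)=\tau(p(v))+1$. Therefore $p\in\mathcal F_D$, $\tau=\tau_p$ and $\Phi_b(p)=\eta$. ∎

## 3. The layered bijection

Let $\Lambda$ be either a finite set or $V$. An *input on $\Lambda$* consists of orders $(\prec_v)$, *marks* $m:V\to\mathbb N$, and a forest $p$ of the following kind.

- If $\Lambda$ is finite, then $p\in\mathcal F_\Lambda$.
- If $\Lambda=V$, then $p$ is a spanning forest all of whose trees are one-ended, oriented towards the ends. We also require $m$ to be unbounded along every orbit of $p$.

For $v\in\Lambda$, let $\operatorname{past}(v)$ be the set of vertices whose orbit contains $v$, including $v$ itself. This set is finite. Define the *level*

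$$\ell(v)=\max\{m(w):w\in\operatorname{past}(v)\}\qquad(v\in\Lambda),$$

and put $\ell=\infty$ off $\Lambda$. Levels are nondecreasing along orbits, and

$$r(v)=\min\{k\ge1:\ell(p^k(v))>\ell(v)\}$$

is finite for every $v\in\Lambda$. For $n\in\mathbb N$, let $D_n=\{\ell<n\}$, and define $b_n$ on $V\setminus D_n$ by

$$b_n(v)=\begin{cases}r(v)&\text{if }\ell(v)=n,\\0&\text{if }\ell(v)>n.\end{cases}$$

We construct a stable configuration $\eta$ on $\Lambda$ in stages $n=0,1,\dots$. At the start of stage $n$, it has been defined on $D_n$. Note that $D_0=\emptyset$.

> **Stage $n$.** Let $\tau_n$ be the burning time of $(\eta|_{D_n},b_n)$. For every $v$ with $\ell(v)=n$, set
> $$\eta(v)=L_{\tau_n}(v,p(v)).\tag{3}$$

Let $\Psi_\Lambda$ be the map from inputs to the resulting $\eta$, and let $\Psi=\Psi_V$. The construction commutes with automorphisms of $G$.

**Proposition 5.** *For finite $\Lambda$ and any fixed marks and orders, $p\mapsto\Psi_\Lambda(p)$ is a bijection from $\mathcal F_\Lambda$ onto $\mathcal R_\Lambda$.*

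*Proof.* The set $\Lambda\setminus D_n$ consists of the vertices of $\Lambda$ that lie on the orbit of some $w\in\Lambda$ with $m(w)\ge n$. Call the restriction $\sigma_n(p)$ of $p$ to this set the *$n$-skeleton* of $p$. Skeletons have two properties.

(i) The $n$-skeleton determines $D_n$, $D_{n+1}$, $b_n$ and the $(n+1)$-skeleton.

(ii) If $\sigma$ is an $n$-skeleton with domain $\Lambda\setminus D$, then the forests with $n$-skeleton $\sigma$ are exactly the maps $\sigma\cup q$ with $q\in\mathcal F_D$.

Property (i) is immediate from the definitions. For (ii), the restriction of any forest to $D$ lies in $\mathcal F_D$. Conversely, $\sigma$ takes no values in $D$. So $\sigma\cup q$ has no cycle, and the orbits of vertices with mark at least $n$ never use $q$. (This is the Markov property familiar from Wilson's algorithm.)

Let $\mathcal Y_n$ be the set of pairs $(\sigma,\zeta)$ in which $\sigma$ is an $n$-skeleton, with domain $\Lambda\setminus D$ say, and $\zeta\in\mathcal R_D$. We show by induction on $n$ that

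$$\Theta_n(p)=\big(\sigma_n(p),\ \Psi_\Lambda(p)|_{D_n}\big)$$

defines a bijection $\mathcal F_\Lambda\to\mathcal Y_n$. For $n=0$ this is trivial. For $n>\max_\Lambda m$ it is the proposition.

Assume the claim for $n$. By (i), (ii) and Lemma 4, both of the following maps are bijections:

$$\alpha:\mathcal Y_n\to\mathcal F_\Lambda,\qquad \alpha(\sigma,\zeta)=\sigma\cup\Phi_{b_n}^{-1}(\zeta),$$

$$\beta:\mathcal F_\Lambda\to\mathcal Y_{n+1},\qquad \beta(\tilde p)=\big(\sigma_{n+1}(\tilde p),\ \Phi_0(\tilde p|_{D_{n+1}})\big).$$

Here $b_n$ is computed from $\sigma$, and $D_{n+1}$ from $\tilde p$. It suffices to prove that $\Theta_{n+1}=\beta\circ\alpha\circ\Theta_n$.

Fix $p$. Put $\eta=\Psi_\Lambda(p)$ and $\tilde p=\alpha(\Theta_n(p))$. The forests $p$ and $\tilde p$ have the same $n$-skeleton, so they share all the objects in (i).

Let $\tilde\tau(v)$ be the number of steps that the $\tilde p$-orbit of $v$ takes to leave $D_{n+1}$. This is the time function used to compute $\Phi_0(\tilde p|_{D_{n+1}})$. It equals $b_n$ off $D_n$, and it satisfies $\tilde\tau(v)=\tilde\tau(\tilde p(v))+1$ on $D_n$. Hence it is also the time function used to compute

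$$\Phi_{b_n}(\tilde p|_{D_n})=\eta|_{D_n}.\tag{4}$$

By Lemma 4, $\tilde\tau=\tau_n$.

Thus $\Phi_0(\tilde p|_{D_{n+1}})$ takes the value $L_{\tau_n}(v,\tilde p(v))$ at each $v\in D_{n+1}$. If $v\in D_n$, this is $\eta(v)$ by (4). If $\ell(v)=n$, then $\tilde p(v)=p(v)$, so it is $\eta(v)$ by (3). Therefore $\beta(\tilde p)=\Theta_{n+1}(p)$. ∎

## 4. Locality and the proof of Theorem 2

Let $T=\{\{v,p(v)\}:v\in\Lambda\}$ be the unoriented forest of an input on $\Lambda$. For finite $K\subseteq\Lambda$, the *pattern* of the input on $K$ consists of the edges of $T$ with an endpoint in $K$, together with the marks and orders at the vertices of $K$.

**Proposition 6.** *Let $\omega$ be an input on $V$, and let $v\in V$. There is a finite set $K\ni v$ with the following property. Every input $\omega'$ on any $\Lambda\supseteq K$, finite or equal to $V$, that has the same pattern on $K$ as $\omega$ satisfies $\Psi_\Lambda(\omega')(v)=\Psi(\omega)(v)$.*

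*Proof.* Call a quantity *local* if its value at $\omega$ is forced, in this sense, by the pattern on some finite set. A function of finitely many local quantities is local.

First take $K=\operatorname{past}(v)$. This set spans a subtree of $T$, and $\{v,p(v)\}$ is the only edge of $T$ leaving it. In any input with the same pattern on $K$, every orbit starting in $K$ is self-avoiding and must leave $K$ through that edge. So $p(v)$ and $\operatorname{past}(v)$ are local. It follows that $\ell(v)$ is local. So is $r(v)$, which depends on finitely many arrows and levels.

We now prove by induction on $n$ that $\eta(v)$ is local whenever $\ell(v)=n$. Assume this for all smaller levels.

We claim that $\mathbf 1\{\tau_n(w)\le t\}$ is local for every $w\in V$ and every integer $t\ge-1$. We use induction on $t$, the case $t=-1$ being trivial. The level $\ell(w)$ is local, so we may distinguish two cases.

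- If $\ell(w)\ge n$, the indicator is a function of $\ell(w)$ and $r(w)$.
- If $\ell(w)<n$, then by (2) it is a function of $\eta(w)$ and of the indicators for time $t-1$ at the neighbours of $w$.

This proves the claim.

Finally, let $\ell(v)=n$. Then $\tau_n(p(v))=r(v)-1$. Hence the right side of (3) is determined by $p(v)$, $r(v)$, $\prec_v$ and the finitely many indicators $\mathbf 1\{\tau_n(z)\le t\}$ with $z\sim v$ and $t<r(v)$. So $\eta(v)$ is local. ∎

We now choose the input at random. Give the vertices i.i.d. labels $(m(v),U(v))$, where $\mathbb P(m(v)=k)=2^{-k-1}$ and $U(v)$ is uniform on $[0,1]$. Let $\prec_v$ order the neighbours of $v$ by their values of $U$.

Independently, let $T$ be the uniform spanning tree of $G_\Lambda$ if $\Lambda$ is finite, and the WSF if $\Lambda=V$. Denote the joint law by $\mathbb P_\Lambda$. Under the hypothesis of Theorem 2, $\mathbb P_V$ is concentrated on inputs, because orbits are infinite and independent of the marks.

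A *cylinder* is an event depending on the heights in a finite set, called its *base*.

**Lemma 7.** *Let $C$ be a cylinder with base $A$, and let $\varepsilon>0$. There are finite sets $K'\supseteq K\supseteq A$ and a set $\mathcal P$ of patterns on $K$ such that:*

*(i) every input on any $\Lambda\supseteq K$ whose pattern on $K$ lies in $\mathcal P$ has its output in $C$;*

*(ii) for every finite $\Lambda\supseteq K'$, the pattern on $K$ lies in $\mathcal P$ with $\mathbb P_\Lambda$-probability at least $\mathbb P_V(\Psi\in C)-\varepsilon$.*

*Proof.* For finite $K\supseteq A$, let $\mathcal P_K$ be the set of all patterns on $K$ that force the output to lie in $C$, as in (i). By Proposition 6, the events $\{\text{pattern on }K\text{ lies in }\mathcal P_K\}$ increase to $\{\Psi\in C\}$ as $K\uparrow V$. Choose $K$ so that the two $\mathbb P_V$-probabilities differ by at most $\varepsilon/2$, and put $\mathcal P=\mathcal P_K$.

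By (Q1), the $\mathbb P_\Lambda$-probability of this pattern event converges to its $\mathbb P_V$-probability along every exhaustion. If no $K'$ satisfied (ii), we could build an exhaustion along which this convergence fails. ∎

*Proof of Theorem 2.* The map $\Psi$ is equivariant by construction, and it is measurable and finitary by Proposition 6.

By Proposition 5, $\Psi_\Lambda$ has law $\nu_\Lambda$ under $\mathbb P_\Lambda$ for finite $\Lambda$. Lemma 7 therefore gives
$$\liminf_{\Lambda\uparrow V}\nu_\Lambda(C)\ge\mathbb P_V(\Psi\in C)$$
for every cylinder $C$. Applying this also to the complement of $C$ shows that $\nu_\Lambda$ converges to the law of $\Psi$. That law is therefore $\nu$.

The last assertion follows from (Q1) and (Q2), since nonamenable Cayley graphs are transient. ∎

## 5. Proof of Theorem 1

Here $V=\Gamma$, edges join $v$ to $vs$ for generators $s$, and $\Gamma$ acts by $(\gamma\eta)(v)=\eta(\gamma^{-1}v)$. By (Q1), Theorem 2 applies.

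Choose finite sets $\Lambda_j$ whose edge boundaries have size $o(|\Lambda_j|)$. For each finite $K$, the proportion of $\gamma\in\Lambda_j$ with $\gamma K\subseteq\Lambda_j$ tends to $1$. We may assume that all components of $V\setminus\Lambda_j$ are infinite. Indeed, adding the finite components to $\Lambda_j$ does not increase its edge boundary.

Every $\eta\in\mathcal R_{\Lambda_j}$ then extends to an element of $\mathcal R$, by putting $\eta(v)=\deg(v)-1$ off $\Lambda_j$. To check this, let $A$ be a finite set not contained in $\Lambda_j$. It meets an infinite component of $V\setminus\Lambda_j$, so it contains some $v\notin\Lambda_j$ with a neighbour outside $A$. This vertex satisfies $\eta(v)\ge\deg_A(v)$. By (Q4),

$$h_{\rm top}(\mathcal R)=\lim_j\frac{\log|\mathcal R_{\Lambda_j}|}{|\Lambda_j|}.\tag{5}$$

### Concentration

Fix a cylinder $C$ with base $A$, and fix $\varepsilon>0$. For $\eta\in\mathcal R_{\Lambda_j}$, put

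$$N_j(\eta)=\#\{\gamma\in\Lambda_j:\gamma A\subseteq\Lambda_j,\ \gamma^{-1}\eta\in C\},$$

and let

$$B_j=\{\eta\in\mathcal R_{\Lambda_j}:N_j(\eta)\le(\nu(C)-3\varepsilon)|\Lambda_j|\}.$$

**Proposition 8.** *There is $c>0$ such that $|B_j|\le e^{-c|\Lambda_j|}\,|\mathcal R_{\Lambda_j}|$ for all large $j$.*

*Proof.* Take $K,K',\mathcal P$ from Lemma 7, and write $\Lambda=\Lambda_j$. For an input $\omega$ on $\Lambda$, let $Z(\omega)$ count the $\gamma\in\Lambda$ such that $\gamma K'\subseteq\Lambda$ and the pattern of $\gamma^{-1}\omega$ on $K$ lies in $\mathcal P$. Lemma 7(i) and equivariance give

$$Z(\omega)\le N_j(\Psi_\Lambda(\omega)).$$

Under $\mathbb P_\Lambda$, the input $\gamma^{-1}\omega$ has law $\mathbb P_{\gamma^{-1}\Lambda}$. So Lemma 7(ii) gives $\mathbb E_\Lambda Z\ge(\nu(C)-2\varepsilon)|\Lambda|$ for large $j$. Fix marks and orders for which the conditional expectation of $Z$ is at least this large.

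The definition of $Z$ now makes sense for every set $T$ of edges of $G_\Lambda$. A given vertex lies in $\gamma K$ for exactly $|K|$ elements $\gamma$. Hence changing one edge changes $Z$ by at most $2|K|$.

Proposition 5 holds for the marks and orders we have fixed. Combining it with (Q3), we obtain

$$\frac{|B_j|}{|\mathcal R_\Lambda|}\le\mathbb P\big(Z(T)\le\mathbb EZ(T)-\varepsilon|\Lambda|\big)\le\exp\Big(-\frac{\varepsilon^2|\Lambda|^2}{32|K|^2(|\Lambda|+1)}\Big).$$

So $c=\varepsilon^2/(64|K|^2)$ works. ∎

### Part (a)

Let $\mu$ be a measure of maximal entropy on $\mathcal R$, which exists by (Q4). Let $\mu_j$ be its marginal on $\Lambda_j$. Splitting the entropy according to whether $B_j$ occurs, Proposition 8 gives, for large $j$,

$$H(\mu_j)\le\log2+\log|\mathcal R_{\Lambda_j}|-c|\Lambda_j|\,\mu_j(B_j).$$

Divide by $|\Lambda_j|$. By (5) and the maximality of $h(\mu)$, we get $\mu_j(B_j)\to0$. Since $\mu$ is invariant,

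$$\mu(C)\ge\frac1{|\Lambda_j|}\int N_j\,d\mu_j\ge\big(1-\mu_j(B_j)\big)\big(\nu(C)-3\varepsilon\big).$$

Letting $j\to\infty$ and then $\varepsilon\to0$ gives $\mu(C)\ge\nu(C)$ for every cylinder $C$. Taking complements gives $\mu=\nu$. ∎

### Part (b)

Composing the finitary coding of the WSF in (Q2) with $\Psi$ shows that $\nu$ is a finitary factor of an i.i.d. process. By (Q5), it remains to check that the action is essentially free.

Let $k\ge2$ be the degree of $G$, and fix $v\in V$. Take a finite $\Lambda\ni v$, with marks $m(v)=0$ and $m=1$ elsewhere. If $v$ is a leaf of $T$, then $D_1=\{v\}$, and otherwise $D_1$ is empty. The bijection $\Theta_1$ shows that, given $D_1=\{v\}$, the height $\eta(v)$ is uniform on $\mathcal R_{\{v\}}=\{0,\dots,k-1\}$. Letting $\Lambda\uparrow V$ gives

$$\nu(\eta(v)=0)\ge\tfrac1k\,\mathbb P(v\text{ is a leaf of the WSF})=:a.$$

The number $a$ does not depend on $v$. It is positive because one-ended trees have leaves.

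For $w\ne v$, raising $\eta(w)$ from $0$ to $1$ preserves membership of $\mathcal R_\Lambda$. This maps $\{\eta(v)=\eta(w)=0\}$ injectively into $\{\eta(v)=0,\eta(w)=1\}$. Therefore

$$\nu(\eta(v)\ne\eta(w))\ge a/2\qquad(v\ne w).\tag{6}$$

Fix $\gamma\ne1$, and realise $\eta$ as a factor of i.i.d. labels. Put $F=\{\gamma\eta=\eta\}$ and $A_v=\{\eta(\gamma v)\ne\eta(v)\}$. For every $\delta>0$ there is a radius $R$, independent of $v$, such that $A_v$ agrees up to probability $\delta$ with an event determined by the labels within distance $R$ of $\{v,\gamma v\}$. These label sets eventually avoid any fixed finite set as $v\to\infty$. Hence

$$\mathbb P(F\cap A_v)-\mathbb P(F)\,\mathbb P(A_v)\to0.$$

But $F\cap A_v$ is empty, so (6) forces $\mathbb P(F)=0$. ∎

## 6. Proof of Theorem 3

Let $d\ge2$ and $\mathbb T=\mathbb R/\mathbb Z$. Identify finitely supported integer functions on $\mathbb Z^d$ with Laurent polynomials in $u_1,\dots,u_d$, so that multiplication is convolution. Put

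$$\mathfrak m=(1-u_1,\dots,1-u_d),\qquad f=\sum_{i=1}^d(1-u_i)(1-u_i^{-1}).$$

The *harmonic model* is the compact group $X=\{x\in\mathbb T^{\mathbb Z^d}:f*x=0\}$, with the shift action and Haar measure $\lambda$.

Let $w$ be the standard fundamental solution of $f*w=\delta_0$, as in [SV, Definition 2.1], and let $I=\{g:g*w\in\ell^1\}$. Up to the reflection $g(n)\mapsto g(-n)$, which preserves $I$, the maps of [SV] are

$$\xi_g:\mathcal R\to X,\qquad \xi_g(\eta)=(g*w)*\eta\bmod1\qquad(g\in I).$$

We use three published facts.

- **(H1)** The polynomial $f$ is irreducible, and $I=(f)+\mathfrak m^3\subseteq\mathfrak m^2$. Every $g\in I$ satisfies $\sum_n g(n)n_1n_2=0$ [SV, §2].
- **(H2)** For $g\in I\setminus(f)$, the map $\xi_g$ sends every measure of maximal entropy on $\mathcal R$ to $\lambda$ [SV, §5].
- **(H3)** The measure $\lambda$ is the unique measure of maximal entropy on $X$. This holds because its entropy is finite and completely positive [LSW, §6]; see also [SV, §3].

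**Step 1: extending the maps to $\mathfrak m^2$.** Let $\eta$ have law $\nu$, and let $\bar\eta=\mathbb E\eta(0)$. By Theorem 1, $\nu$ is ergodic. So the spectral measure of the stationary field $\eta-\bar\eta$ has no atom at $0\in\mathbb T^d$.

The Fourier transform $\hat f$ is positive away from $0$ and is comparable to $|t|^2$ near $0$. For $\delta>0$, let $w_\delta\in\ell^1$ be the convolution inverse of $f+\delta$.

If $g\in\mathfrak m^2$, then $|\hat g(t)|=O(|t|^2)$. Hence $\hat g/(\hat f+\delta)$ converges boundedly to $\hat g/\hat f$ on $\mathbb T^d\setminus\{0\}$ as $\delta\downarrow0$. By the spectral theorem, the limit

$$Y_g=\lim_{\delta\downarrow0}\ (g*w_\delta)*(\eta-\bar\eta)$$

exists coordinatewise in $L^2(\nu)$. It is a real field and an equivariant measurable function of $\eta$. It is additive in $g$, and $k*Y_g=Y_{kg}$ for every Laurent polynomial $k$.

If $g\in I$, the Fourier transform of $g*w\in\ell^1$ equals $\hat g/\hat f$ away from $0$. Therefore

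$$Y_g=(g*w)*(\eta-\bar\eta)\equiv\xi_g(\eta)-c_g\pmod1\qquad(g\in I),\tag{7}$$

where $c_g$ is a deterministic constant.

For any $g\in\mathfrak m^2$, applying (7) to $fg$ gives $f*Y_g=g*(\eta-\bar\eta)=g*\eta$. This is integer-valued, so $Y_g\bmod1$ lies in $X$.

**Step 2: $Y_g(0)\bmod1$ is uniform for every $g\in\mathfrak m^2\setminus(f)$.** Put $k=1-u_1$. By (H1), $kg\in I$. Also $kg\notin(f)$, since $f$ is prime and does not divide $k$.

By Theorem 1(a), (H2) and (7), the field $k*Y_g\bmod1$ has law $\lambda$. Here we use that constant configurations belong to $X$, so that subtracting $c_{kg}$ preserves $\lambda$.

Thus the law of $Y_g\bmod1$ is an invariant measure on $X$ that has $\lambda$ as a factor. Its entropy is therefore maximal, and by (H3) it equals $\lambda$. Since $X$ contains the constants, the coordinate $x(0)$ is uniform under $\lambda$.

**Step 3: an independent coordinate.** Let $q=(1-u_1)(1-u_2)$ and $W=Y_q(0)\bmod1$. We have $\sum_nq(n)n_1n_2=1$. By (H1), $jq+g\in\mathfrak m^2\setminus I$ for every integer $j\ne0$ and every $g\in I$. Step 2 and (7) give

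$$\mathbb E\big[e^{2\pi ijW}\,e^{2\pi i\,\xi_g(\eta)(0)}\big]=0\qquad(j\ne0,\ g\in I).$$

The functions $e^{2\pi i\,\xi_g(\eta)(0)}$, $g\in I$, form a multiplicative group. They generate the $\sigma$-field of $\xi$, because $I$ is closed under shifts. Their span is therefore dense in $L^2$ of that $\sigma$-field. It follows that $\mathbb E[e^{2\pi ijW}\mid\xi]=0$ for every $j\ne0$. So $W$ is uniform and independent of $\xi$.

Since $W$ is a function of $\eta$, the conditional law of $\eta$ given $\xi$ is almost surely non-atomic. In particular, $\xi$ is not injective on any set of full measure. ∎
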